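# A short proof of the point-map-probability theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli and Haji-Mirsadeghi studied the limits of a Palm distribution under the iterates of a non-bijective point-map. We give a self-contained proof of their main results in about a page, starting from the definition of the Palm distribution. It uses the fact that the iterated laws have integer-valued densities with decreasing supports. The same fact solves Mecke's invariant measure equation, without any continuity assumption, whenever the process does not evaporate. We also give short proofs of their existence results for the Poisson strip map and for regenerative point-maps. The latter result needs a correction, as a counterexample shows.

## 1. The theorem

Let $\mathbf N^0$ be the Polish space of locally finite counting measures on $\mathbb R^d$ with an atom at $0$, with the vague topology. Write $\theta_x\phi$ for $\phi$ translated by $-x$.

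A *point-map* is a measurable function $f:\mathbf N^0\to\mathbb R^d$ that depends only on the support of $\phi$ and satisfies $f(\phi)\in\phi$. It moves points and configurations by
$$F(x)=F(\phi,x)=x+f(\theta_x\phi),\qquad T\phi=\theta_{f(\phi)}\phi .$$
Thus $T^n\theta_x\phi=\theta_{F^n(x)}\phi$ for $x\in\phi$. A measure $Q$ is *invariant* if it solves *Mecke's equation* $T_*Q=Q$. We write $Q(h)=\int h\,dQ$, and $\|\cdot\|$ for the total variation norm.

Let $\Phi$ be a stationary point process of intensity $\lambda\in(0,\infty)$. Its Palm distribution $\mu$ is defined by
$$\mathbb E\int_B h(\theta_x\Phi)\,\Phi(dx)=\lambda|B|\,\mu(h)\tag{1}$$
for Borel sets $B$ and measurable $h\ge0$. In particular, $\mu(G)=0$ if and only if almost surely no $x\in\Phi$ has $\theta_x\Phi\in G$. Put
$$\mu_n=T^n_*\mu,\qquad \bar\mu_n=\frac1n\sum_{j=0}^{n-1}\mu_j,\qquad m_n(\phi)=\#\{x\in\phi:F^n(x)=0\}.$$

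We use the following terms from [1].

- An *$f$-probability* is a weak limit point of $(\mu_n)$.
- For simple $\Phi$, the *$n$-th image process* is
$$\Phi^n=\sum_{x\in\Phi}\delta_{F^n(x)}=\sum_{y\in\Phi}m_n(\theta_y\Phi)\,\delta_y .$$
- $\Phi$ *evaporates* if almost surely no point belongs to every $\Phi^n$.
- $f$ is *periodic* if $(T^n\phi)_n$ is eventually periodic for $\mu$-a.e. $\phi$. It is *1-periodic* if this sequence is eventually constant for $\mu$-a.e. $\phi$.

No single statement in [1] is labelled as the main theorem. Its main result consists of Theorems 2.12, 2.14, 2.16 and 2.19 (arXiv numbering), which are contained in parts (a)–(d) below.

**Theorem 1.** Let $f$ be a point-map. In (a)–(c) assume, as in [1], that $\Phi$ is simple.

**(a) Conditioning.** Each $m_n$ is $\mu$-a.s. finite, and for Borel $G$,
$$\mu_n(G)=\mathbb E_\mu\!\left[\frac{m_n\mathbf 1_G}{\mathbb E_\mu[m_n\mid m_n>0]}\;\middle|\;m_n>0\right].$$
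In particular, the right side tends to $Q(G)$ whenever $\mu_n(G)\to Q(G)$. If $F$ is a.s. bijective, then $\mu_n=\mu$ for all $n$.

**(b) The 1-periodic case.** If $f$ is 1-periodic, then $m_n$ converges $\mu$-a.s. to a finite limit $m_\infty$, and $\Phi^n$ converges a.s. to a stationary point process $\Phi^\infty$ of intensity $\lambda$. The laws $\mu_n$ converge in total variation to $Q=m_\infty\mu$. This $Q$ is invariant, and it is the law of $\Phi$ under the Palm probability of $\Phi^\infty$.

**(c) Evaporation.** If $\Phi$ evaporates, then every invariant probability is singular with respect to $\mu$. This applies in particular to an invariant $f$-probability.

**(d) Invariance.** If a subsequence of $(\bar\mu_n)$ converges weakly to a probability $Q$, and $T_*$ is continuous at $Q$, then $Q$ is invariant.

## 2. Previous work and what is new

The bijective case is due to Mecke [5], and the rest of Theorem 1 to Baccelli and Haji-Mirsadeghi [1]. Later papers classify the components of the graph of $F$ in Euclidean space [2], on unimodular networks [3] and on unimodular groups [4]. I know of no later proof of Theorem 1 as a whole, so the comparison is with [1].

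There are three simplifications.

1. **Part (b), the longest part of the original proof, becomes an application of monotone convergence.** The proof in [1] studies the fixed points of $F$, called traps. It builds an auxiliary thinning to show that each trap collects finite mass, and then passes to the limit by appealing to conservation of intensity. None of these steps is needed here. The new proof also covers 1-periodic maps without traps, such as $f=1$ on a uniformly shifted copy of $\mathbb Z$. The statement in [1] includes such maps, but its proof does not treat them.

2. **The principal singular example, the Poisson strip map, is handled by cutting the plane into i.i.d. slabs** (Section 5). The proof in [1] uses regeneration times for every radius, the regenerative limit theorem, an analysis of discontinuities, and part (d). Ours uses none of these, and it describes the limit explicitly.

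3. **The general existence theorem is proved without quoting renewal theory** (Section 6). A sum-of-squares identity replaces the results that [1] imports from [11]. This theorem is false as stated in [1], so we prove a corrected version.

I do not claim a new idea for (a), (c) or (d). Parts (a) and (c) are shortened forms of the original arguments, with the mass transport identity [6] proved rather than cited. Part (d) is the Krylov–Bogolyubov argument, as in [1], and I see no way to shorten it.

Theorem 2 is a further result that is not in [1].

## 3. Proof of Theorem 1

Let $I_n=\{m_n\ge1\}$ and $I=\bigcap_n I_n$. These sets are Borel. If $F^{n+1}(x)=0$, then $F^n(F(x))=0$. Also, the point $F^n(0)$ always has an $n$-th preimage, namely $0$. Hence
$$I_n\downarrow I,\qquad T^n\phi\in I_n\quad\text{for every }\phi\in\mathbf N^0.\tag{2}$$

For simple $\Phi$ we also have
$$\mu_n=m_n\,\mu.\tag{3}$$
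This is the standard mass transport between unit cubes, as used for example in [7]. For measurable $h\ge0$ and $z,z'\in\mathbb Z^d$, put $C_z=z+[0,1)^d$ and
$$w(z,z')=\mathbb E\sum_{x\in\Phi\cap C_z}\mathbf 1\{F^n(x)\in C_{z'}\}\,h(\theta_{F^n(x)}\Phi).$$
Stationarity gives $w(0,z)=w(-z,0)$. By (1),
$$\lambda\mu_n(h)=\sum_z w(0,z)=\sum_z w(z,0)=\lambda\mu(m_nh),$$
which proves (3).

**(a)** By (3), $\mu(m_n)=1$, so $m_n$ is a.s. finite and $\mu(I_n)>0$. Again by (3),
$$\mathbb E_\mu[m_n\mathbf 1_G\mid I_n]=\mu_n(G)/\mu(I_n).$$
Divide this by the same identity for $G=\mathbf N^0$. If $F$ is a.s. bijective, then $m_n=1$ a.s., so $\mu_n=\mu$.

**(b)** Let $A=\{\phi:T\phi=\phi\}$. By 1-periodicity, $\mu_n(A)\to1$.

For Borel $G\subset A$ we have $G\subset T^{-1}G$, so $\mu_n(G)$ is nondecreasing in $n$. By (3) and monotone convergence, $m_n$ increases a.e. on $A$ to a function whose integral over $A$ is $1$.

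Since $m_n\ge1$ on $I$, we have $\mu(I\setminus A)\le\mu_n(A^c)\to0$. By (2), at a.e. point outside $A$ the sequence $m_n$ is therefore eventually $0$.

So $m_\infty=\lim m_n$ exists a.e., and $Q=m_\infty\mu$ is a probability carried by $A$. It is invariant because $T$ is the identity on $A$. Moreover,
$$\|\mu_n-Q\|=\int_A(m_\infty-m_n)\,d\mu+\int_{A^c}m_n\,d\mu=2\mu_n(A^c)\to0 .$$

Finally, by (1), almost surely $\Phi^n\to\Phi^\infty:=\sum_{y\in\Phi}m_\infty(\theta_y\Phi)\delta_y$, and
$$\mathbb E\int_B h(\theta_y\Phi)\,\Phi^\infty(dy)=\lambda|B|\,Q(h).$$
Thus the stationary process $\Phi^\infty$ has intensity $\lambda$, and $\Phi$ has law $Q$ under its Palm probability.

**(c)** By (1), evaporation is equivalent to $\mu(I)=0$. If $Q$ is an invariant probability, then (2) gives $Q(I_n)=Q(T^{-n}I_n)=1$ for every $n$. So $Q(I)=1$.

**(d)** We have
$$\|T_*\bar\mu_n-\bar\mu_n\|=\|\mu_n-\mu\|/n\le 2/n.\tag{4}$$
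Along the subsequence, $T_*Q=\lim T_*\bar\mu_n=\lim\bar\mu_n=Q$. ∎

This completes the proof of the main theorem. It does not depend on the remaining sections.

## 4. Mecke's equation without continuity

The introduction of [1] says that $f$-probabilities are absolutely continuous when there is no evaporation, but the paper proves this only in the bijective and 1-periodic cases. Facts (2) and (3) give a general statement of this kind, together with a converse to (c).

**Theorem 2.** Let $\Phi$ be simple, let $f$ be any point-map, and put $\nu=(\liminf_n m_n)\,\mu$.

(i) The measure $\nu$ is invariant, has mass at most $1$, and has the same null sets as $\mu|_I$. Consequently, an invariant probability $Q\ll\mu$ exists if and only if $\Phi$ does not evaporate.

(ii) The sequence $(\bar\mu_n)$ converges in total variation if and only if $\mu$-a.e. orbit of $T$ enters $I$. In that case the limit is invariant, $(\mu_n)$ is tight, and every $f$-probability is absolutely continuous with respect to $\mu$. The condition holds for every periodic $f$, even if the periods are unbounded.

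The last sentence of (i) can also be deduced from the classification in [2] and Mecke's theorem. The proof below uses neither. Taking a lower limit of densities is in the spirit of the lower-function method of Lasota and Yorke [8].

*Proof.* (i) Fatou's lemma bounds the mass by $1$. The function $\liminf m_n$ is at least $1$ on $I$ and vanishes off $I$, which identifies the null sets.

By (3), $\nu_k=(\inf_{n\ge k}m_n)\mu$ is the largest measure lying below every $\mu_n$ with $n\ge k$. Therefore $T_*\nu_k\le\nu_{k+1}$. Letting $k\to\infty$ gives $T_*\nu\le\nu$. The two sides have the same finite mass, so they are equal.

If $\mu(I)>0$, normalising $\nu$ gives an invariant probability $Q\ll\mu$. If $\mu(I)=0$, Theorem 1(c) shows that there is none.

(ii) Since $T(I_n)\subset I_{n+1}$, we have $T(I)\subset I$. So $\mu_k(I)$ increases to the probability that the orbit enters $I$.

A total variation limit of $(\bar\mu_n)$ is invariant by (4), and hence carried by $I$ by (2). Its existence therefore forces $\mu_k(I)\to1$.

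Conversely, suppose that $\mu_k(I)\to1$, and fix $\varepsilon>0$. Since $\mu_k|_I\ll\nu$, we can choose $k$ and a bounded function $0\le g\le M$ with $\|\mu_k-g\nu\|<\varepsilon$. Then
$$\|\mu_{k+j}-T^j_*(g\nu)\|<\varepsilon\qquad(j\ge0).\tag{5}$$
Let $V$ be the adjoint of the isometry $h\mapsto h\circ T$ of $L^2(\nu)$, so that $T^j_*(g\nu)=(V^jg)\nu$. The mean ergodic theorem says that for any contraction $V$ of a Hilbert space, $n^{-1}\sum_{j<n}V^jg$ converges in norm. Here it then converges in $L^1(\nu)$ too. By (5),
$$\limsup_{n,n'\to\infty}\|\bar\mu_n-\bar\mu_{n'}\|\le2\varepsilon .$$
As $\varepsilon$ is arbitrary, $(\bar\mu_n)$ converges in total variation.

Invariance of $\nu$ and (5) also give $\mu_n(G)\le M\nu(G)+\varepsilon$ for all Borel $G$ and all $n\ge k$. Since $\nu$ is tight and $\varepsilon$ is arbitrary, $(\mu_n)$ is tight. The bound passes to any weak limit point $Q$, first for open $G$ and then for all $G$ by outer regularity of $\nu$. Hence $Q\ll\nu\ll\mu$.

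Finally, if $T^p\psi=\psi$ with $p\ge1$, then (2) gives $\psi\in I_{jp}$ for all $j$, so $\psi\in I$. Thus eventually periodic orbits enter $I$. ∎

## 5. The strip map

Call a function on $\mathbf N^0$ *local* if it depends only on the restriction of $\phi$ to some fixed ball $B_r$ about $0$.

By the standard description of the vague topology, there are nonnegative $g_i\in C_c(\mathbb R^d)$ such that $\phi\mapsto(e^{-\phi(g_i)})_{i\ge1}$ embeds $\mathbf N^0$ homeomorphically in $[0,1]^{\mathbb N}$. Let $\mathcal H$ be the countable set of monomials in these coordinates. Its members are bounded, continuous and local. By the Stone–Weierstrass theorem, they determine weak convergence to any probability $Q$ on $\mathbf N^0$, and their span is dense in $L^1(Q)$.

**Proposition 3** (cf. [1, Proposition 3.1]). Let $\Phi$ be a homogeneous Poisson process in $\mathbb R^2$, and let $f(\phi)$ be the leftmost point of $\phi$ in $(0,\infty)\times[-1,1]$, or $0$ if there is no unique such point. Then $\mu_n$ converges weakly to a probability $Q$ that is invariant, mixing, and singular with respect to $\mu$.

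*Proof.* Under $\mu$, the configuration $\phi$ is a Poisson process with a point added at $0$. Let $X_n=F^n(0)$, and let $t_n$ be its first coordinate. Define the $n$-th *slab* $\sigma_n$ to be the step $X_{n+1}-X_n$ together with the restriction of $T^n\phi$ to $(0,t_{n+1}-t_n]\times\mathbb R$.

Regard the first coordinate as time. Each $t_n$ is then a finite stopping time. By the strong Markov property and translation invariance of the Poisson process, the slabs are i.i.d.

Extend them to an i.i.d. sequence $(\sigma_n)_{n\in\mathbb Z}$. Use the steps to define $X_n$ for $n<0$, and let $\Psi$ be the configuration obtained by placing slab $n$ at $X_n$ for every $n\in\mathbb Z$. It contains $0$, and it is locally finite because $t_n\to\pm\infty$ as $n\to\pm\infty$.

Applying $T$ to $\Psi$ shifts the sequence of slabs by one. So the law $Q$ of $\Psi$ is invariant, and it is mixing because it is a factor of an i.i.d. shift.

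The configurations $\phi$ and $\Psi$ agree on the open right half-plane. Hence $T^n\phi$ and $T^n\Psi$ agree on $(-t_n,\infty)\times\mathbb R$, and these sets increase to the whole plane. So $\mu_n(h)\to Q(h)$ for every $h\in\mathcal H$, that is, $\mu_n\to Q$.

For singularity we use, as [1] does, the theorem of Ferrari, Landim and Thorisson [9, Theorem 3.1(d)]: for this map, almost surely every point has finitely many iterated preimages in total. Since $F$ has no cycles, $\Phi$ evaporates, and Theorem 1(c) applies. ∎

## 6. Regeneration

In this section $\phi$ has law $\mu$, and simplicity is not assumed. Consider the following hypothesis.

**(R)** For each $r>0$, put $Z_n=(T^n\phi)|_{B_r}$. There are finite random times $\eta_1<\eta_2<\cdots$, depending on $r$, such that the blocks $Y_i=(Z_{\eta_i},\dots,Z_{\eta_{i+1}-1})$ are i.i.d. The length $\tau=\eta_2-\eta_1$ has finite mean, and its support has greatest common divisor $1$.

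The last condition is the discrete meaning of "non-lattice". Theorem 2.25 of [1] assumes (R) and a further independence condition involving the times $\eta_i$, which we do not need.

**Theorem 4.** Under (R), $\mu_n$ converges weakly to a probability $Q$. For each bounded measurable $h$ that is local or continuous,
$$\frac1k\sum_{n<k}h(T^n\phi)\longrightarrow Q(h)\qquad\text{a.s.}\tag{6}$$
If $f$ is $Q$-a.s. continuous, then $Q$ is invariant and ergodic.

In [1], (6) is asserted for all bounded measurable $h$, and invariance is asserted when $f$ is $\mu_n$-a.s. continuous for every $n$. Example 5 shows that both assertions are false.

*Proof.* **Step 1: starting from the first block.** Fix $r$. Put
$$p_j=\mathbb P(\tau=j),\qquad q_j=\mathbb P(\tau>j),\qquad u_n=\mathbb P(\eta_i-\eta_1=n\text{ for some }i).$$
Then $u_n=0$ for $n<0$, and $u_n=\sum_jp_ju_{n-j}$ for $n\ge1$.

For a bounded measurable function $H$ of sequences, write $H_n=H(Z_n,Z_{n+1},\dots)$. Splitting according to the start of the block that contains $\eta_1+n$ gives, for $n\ge0$,
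$$a_n:=\mathbb E H_{\eta_1+n}=\sum_{j\ge0}u_{n-j}\,\mathbb E[H_{\eta_1+j};\tau>j].\tag{7}$$
Taking $H=1$ gives $\sum_{j\ge0}q_ju_{n-j}=1$.

Let $W_n=\sum_{j\ge0}q_ju_{n-j}^2$. Since $q_0=1$ and $q_{j-1}-q_j=p_j$, for $n\ge1$ we have
$$W_{n-1}-W_n=\sum_jp_ju_{n-j}^2-u_n^2=\sum_jp_j(u_{n-j}-u_n)^2 .$$
So the nonnegative sequence $W_n$ decreases, and $u_n-u_{n-j}\to0$ whenever $p_j>0$. The integers $j$ for which $u_n-u_{n-j}\to0$ form a group, which must be $\mathbb Z$ by (R). Since $\sum_{j\ge0}q_j=\mathbb E\tau<\infty$, dominated convergence gives
$$u_n\,\mathbb E\tau-1=\sum_{j\ge0}q_j(u_n-u_{n-j})\to0 .$$
(This is the Erdős–Feller–Pollard theorem for finite mean. The functional $W_n$ is a discrete quadratic instance of the relative entropy method; compare [10].)

Dominated convergence in (7) now gives
$$a_n\to\pi(H):=\frac1{\mathbb E\tau}\,\mathbb E\sum_{j=0}^{\tau-1}H_{\eta_1+j}.$$

**Step 2: removing the delay.** Let $\xi$ be a bounded function of $Y_1,\dots,Y_i$, and let $S=\eta_{i+1}-\eta_1$. Conditioning on these blocks,
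$$\mathbb E[\xi H_{\eta_1+n}]=\mathbb E[\xi\,a_{n-S};S\le n]+o(1)\to\mathbb E[\xi]\,\pi(H).$$
By approximation in $L^1$, the same limit holds for $\xi=\mathbb P(\eta_1=l\mid Y_1,Y_2,\dots)$. Hence
$$\mathbb E[H_n;\eta_1=l]=\mathbb E[\xi H_{\eta_1+n-l}]\to\mathbb P(\eta_1=l)\,\pi(H).$$
Summing over $l$ by dominated convergence yields
$$\mathbb E H_n\to\pi(H).\tag{8}$$

**Step 3: the limit and the time averages.** By (8), for each integer $r$ the law of $Z_n$ converges setwise to a probability. These limits are consistent in $r$. By Kolmogorov's extension theorem, they are the marginals of a probability $Q$ on $\mathbf N^0$. Thus $\mu_n(h)\to Q(h)$ for all bounded local $h$, and so $\mu_n\to Q$.

For such $h$, the strong law of large numbers, applied to the block sums of $h$ and to the block lengths, gives (6). Since $\mathcal H$ is countable, the empirical measures of the orbit converge weakly to $Q$ almost surely. This gives (6) for bounded continuous $h$.

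**Step 4: invariance and ergodicity.** Suppose $f$ is $Q$-a.s. continuous. Then so is $T$, because $(x,\phi)\mapsto\theta_x\phi$ is continuous. By the continuous mapping theorem, $T_*Q=\lim\mu_{n+1}=Q$. It follows that every $T^j$ is $Q$-a.s. continuous.

For $h\in\mathcal H$, put $D_k=|k^{-1}\sum_{j<k}h\circ T^j-Q(h)|$. This function is bounded and $Q$-a.s. continuous. If $h$ depends only on $B_r$, then $D_k(T^n\phi)$ is a function of $Z_n,\dots,Z_{n+k-1}$. So (8) gives
$$Q(D_k)=\lim_n\mu_n(D_k)=\frac1{\mathbb E\tau}\,\mathbb E\sum_{j=0}^{\tau-1}D_k(T^{\eta_1+j}\phi).$$
The right side tends to $0$ as $k\to\infty$, by (6) and dominated convergence. By density, the ergodic averages of every $h\in L^1(Q)$ converge in $L^1(Q)$ to $Q(h)$. Applied to the indicator of an invariant set, this proves ergodicity. ∎

**Example 5.** Let $d=1$, and let $\Phi$ be a uniformly shifted Bernoulli$(1/2)$ subset of $\mathbb Z$. Under $\mu$, the configuration contains $0$ and contains each other integer independently with probability $1/2$. Let $\psi=\mathbb Z\setminus\{1\}$.

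For $\phi\in\mathbf N^0$, let $K(\phi)\le\infty$ be the supremum of the integers $k\ge0$ such that, for all integers $|j|\le k$,
$$\phi\text{ meets }(j-\tfrac13,\,j+\tfrac13)\iff j\ne1 .$$
Let $f(\phi)$ be the least positive $x\in\phi$ with $K(\theta_x\phi)>K(\phi)$. If there is none, put $f(\phi)=2$ when $\phi$ has support $\psi$, and $f(\phi)=0$ otherwise.

Almost surely, $K(\theta_x\phi)$ is finite for every $x\in\phi$ and unbounded as $x\to+\infty$. So $T^n\phi$ agrees with $\psi$ on $[-n,n]$ but never equals $\psi$. In particular, $Z_n$ is constant for $n\ge r$. All the regeneration and independence hypotheses of [1] therefore hold with
$$\eta_i=\lceil r\rceil+\sum_{j=1}^i\bigl(1+\phi(\{-j\})\bigr),$$
and $Q$ is the point mass at $\psi$.

At the configuration $T^n\phi\subset\mathbb Z$, the value of $f$ is decided by finitely many of the interval tests above. Their outcomes do not change if the finitely many points involved move by less than $1/6$. So $f$ is $\mu_n$-a.s. continuous for every $n$.

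Nevertheless $T\psi=\mathbb Z\setminus\{-1\}\ne\psi$, so $Q$ is not invariant. Also, for $h=\mathbf 1_{\{\psi\}}$ the averages in (6) are all $0$, whereas $Q(h)=1$.
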